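\documentclass[oneside,leqno,11pt]{article}
\usepackage{amssymb,amsmath,latexsym}

\def\gk{\mathfrak{k}}
\def\gm{\mathfrak{m}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\cP{\mathcal{P}}
\def\KC{K_{\mathbb{C}}}
\def\cl{\operatorname{cl}}
\def\re{\operatorname{Re}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{remark}[equation]{Remark}

\title{Spherical Functions on Euclidean Space\\ by Laplace's Method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a closed subgroup of $O(n)$ and let $G=\R^n\cdot K$. Wolf
parameterized the $(G,K)$--spherical functions by the categorical quotient
$\C^n//\KC$, and the positive definite ones by the image of $\R^n$ in that
quotient. We give a short proof that needs no geometric invariant theory, no
general elliptic theory and no induced representations. The main step is to
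estimate a spherical function along one complex ray by Laplace's method. That
estimate yields both the orbit closure criterion for equality of spherical
functions and the topology of the parameter space.
\end{abstract}

\section{Introduction}\label{sec1}

Euclidean space is a symmetric coset space $G/K$ in many ways, one for each
closed subgroup $K$ of $O(n)$, with $G=\R^n\cdot K$. Its spherical functions
play the part that exponentials play when $K$ is trivial. Wolf \cite{Wo} showed
that they are the $K$--averages $\varphi_\xi^K$ of the exponentials with
frequency $\xi\in\C^n$, and that two of them agree just when the closures of the
corresponding $\KC$--orbits meet. Thus they are parameterized by $\C^n//\KC$.
The description by averages also holds on locally compact abelian groups, by
work of Chojnacki \cite{Ch} in the bounded case and of Shin'ya \cite{Sh} in
general. See \cite{RV} for a recent survey of the surrounding theory.

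The proofs in \cite{Wo} are brief, but they draw on three substantial theories.
Uniqueness for joint eigenfunctions comes from analytic elliptic regularity, as
in \cite{He}. The orbit closure criterion comes from geometric invariant theory
\cite{MFK}, where one must know that $\KC$ is algebraic, that the euclidean and
Zariski closures of an orbit agree, and that invariants separate the latter. The
positive definite case comes from Mackey's little group method. The assertion
that the parameterization is a homeomorphism is stated there without proof (we
follow the arXiv version and its numbering). It can be derived from the theory
of Kempf and Ness \cite{KN}, as developed in \cite{Ne} and \cite{Sc}.

This note proves all of these assertions directly. Beyond calculus on compact
Lie groups we use three facts: a proper ideal of $\C[z_1,\dots,z_n]$ has a
common zero, harmonic functions are real analytic, and (in Section \ref{sec5}
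only) the Fourier transform is injective on tempered distributions. The idea is
to look at $\varphi_\xi^K$ on the ray through $-i\bar\xi$. If $\xi$ is a
shortest vector in its orbit closure, then the integral defining $\varphi_\xi^K$
has a Gaussian peak on that ray, with no cancellation. No other $K$--orbit in
the closed ball of radius $|\xi|$ can produce the same growth. This is Lemma
\ref{key}. Theorems \ref{equal}, \ref{exhaust} and \ref{homeo} are Wolf's
general parameterization \cite[Theorems 4.2, 4.4, 4.5]{Wo}, Theorem
\ref{posdef} is its positive definite part \cite[Theorems 5.4, 5.5]{Wo}, and
Theorem \ref{trans} is the transitive case \cite[Theorems 6.3, 6.6]{Wo}.

Shortest vectors, and the conclusion of Lemma \ref{key}, belong to Kempf--Ness
theory; see \cite{BL} for an analytic treatment of orbit closures by convexity.
The closest precedent for our proof is due to Franks and Walter
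\cite[Proposition 3.1]{FW}. They apply Laplace's method to
$\int_K\langle v,kv\rangle^m\,dk$ in order to compute the distance from an
orbit closure to the origin, a result that also follows from \cite{Zh}. Our
Gaussian computation is an adaptation of theirs. What we add is to compare two
orbits through their common spherical function, and so to obtain the separation
theorem and the topology together.

\section{Background on Spherical Functions}\label{sec2}

Fix a closed subgroup $K\subset O(n)$, not necessarily connected, with Lie
algebra $\gk$ and normalized Haar measure $dk$. Bi--$K$--invariant functions on
$G=\R^n\cdot K$ are the same as $K$--invariant functions on $\R^n$, and their
convolution is the euclidean one. So a {\em spherical function} is a continuous
$K$--invariant function $\varphi:\R^n\to\C$ with $\varphi(0)=1$ such that
$f*\varphi$ is a multiple of $\varphi$ for every $f\in C_c(\R^n)^K$. Evaluation
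at $0$ identifies the multiple:
\begin{equation}\label{def}
f*\varphi=\widehat f(\varphi)\,\varphi,\qquad
\widehat f(\varphi)=\int_{\R^n}f(x)\varphi(-x)\,dx .
\end{equation}
The set $S(G,K)$ of spherical functions is given the weakest topology that makes
all of these functions $\widehat f$ continuous.

Let $\cP$ be the algebra of polynomials on $\C^n$ and $\cP^K$ the subalgebra of
$K$--invariants. For $q\in\cP$ put $D_q=q(-i\,\partial/\partial x)$. The chain
rule gives
\begin{equation}\label{chain}
D_q(\psi\circ k)=(D_{q\circ k^{-1}}\psi)\circ k\qquad\text{for } k\in K .
\end{equation}
The next lemma is classical; see \cite[Ch.~IV, \S 2]{He}, and \cite{FR} for the
continuity. We follow those arguments, with the familiar device of an extra
variable in place of elliptic theory.

\begin{lemma}\label{eigen}
Every spherical function $\varphi$ is smooth, and for each $p\in\cP^K$ it
satisfies $D_p\varphi=\chi_\varphi(p)\varphi$, where $\chi_\varphi(p)\in\C$
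depends continuously on $\varphi$. If $\chi_\varphi=\chi_{\varphi'}$ then
$\varphi=\varphi'$.
\end{lemma}

\noindent{\bf Proof.} A radial bump function $f\in C_c^\infty(\R^n)$ supported
close to $0$ has $\widehat f(\varphi)\ne0$. By (\ref{def}), $\varphi$ is smooth.
Since $D_pf$ is $K$--invariant by (\ref{chain}),
$$
\widehat f(\varphi)\,D_p\varphi=(D_pf)*\varphi=\widehat{D_pf}(\varphi)\,\varphi .
$$
Thus $\chi_\varphi(p)=\widehat{D_pf}(\varphi)/\widehat f(\varphi)$, which is
continuous on the open set $\{\widehat f\ne0\}$.

Suppose that $\chi_\varphi=\chi_{\varphi'}$ and put $\psi=\varphi-\varphi'$.
Given $q\in\cP$, let $p=\int_K q\circ k^{-1}\,dk\in\cP^K$. As $\psi$ is
$K$--invariant, (\ref{chain}) gives
$D_q\psi(0)=D_p\psi(0)=\chi_\varphi(p)\psi(0)=0$. So all derivatives of $\psi$
vanish at $0$. The invariant $\sum z_j^2$ gives
$-\sum\partial_j^2\psi=\lambda^2\psi$ for some $\lambda\in\C$. Then
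$e^{\lambda s}\psi(x)$ is harmonic on $\R^{n+1}$, hence real analytic, and
therefore $\psi=0$. \hfill$\square$

\section{Background on Euclidean Space}\label{sec3}

On $\C^n$ we use the bilinear form $b(z,w)=\sum z_jw_j$, the hermitian form
$\langle z,w\rangle=b(z,\bar w)$, and the norm $|z|=\langle z,z\rangle^{1/2}$.
All three are $K$--invariant. For $\xi,x\in\C^n$ define
\begin{equation}\label{phi}
\varphi_\xi^K(x)=\int_Ke^{ib(x,k\xi)}\,dk
=\sum_{m\geq0}\frac{i^m}{m!}\int_Kb(x,k\xi)^m\,dk .
\end{equation}
On $\R^n$ the exponential $e^{ib(\,\cdot\,,k\xi)}$ is an eigenfunction of
convolution by any $f\in C_c(\R^n)^K$, with eigenvalue
$\int f(y)e^{-ib(y,\xi)}\,dy$, and of $D_p$ for any $p\in\cP^K$, with eigenvalue
$p(\xi)$. Neither eigenvalue depends on $k$. Hence $\varphi_\xi^K$ is spherical
and
\begin{equation}\label{chi}
\chi_{\varphi_\xi^K}(p)=p(\xi)\qquad\text{for } p\in\cP^K .
\end{equation}

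The complexification $\KC\subset GL(n;\C)$ is generated by $K$ and the $e^{sX}$
with $X\in\gk$ and $s\in\C$. If $p\in\cP^K$ then the entire function
$s\mapsto p(e^{sX}\xi)$ is constant on $\R$, so it is constant. Thus $\cP^K$ is
also the algebra of $\KC$--invariants, and its elements are constant on each
orbit closure $\cl\KC\xi$. Closures are taken in the euclidean topology.

As in \cite{Wo}, the categorical quotient $\pi:\C^n\to\C^n//\KC$ identifies
$\xi$ with $\eta$ when $p(\xi)=p(\eta)$ for all $p\in\cP^K$. Its topology as a
complex affine variety is the weakest one that makes every $p\in\cP^K$
continuous. This topology is first countable because $\cP^K$ has a countable
basis. We need nothing else about the variety. Each term of the series
(\ref{phi}) is an invariant polynomial in $\xi$, so
\begin{equation}\label{same}
\pi(\xi)=\pi(\eta)\quad\text{implies}\quad
\varphi_\xi^K(x)=\varphi_\eta^K(x)\ \text{ for all }x\in\C^n .
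\end{equation}

Finally consider the {\em Kempf--Ness set}
$$
M=\{\xi\in\C^n\mid\langle X\xi,\xi\rangle=0\text{ for all }X\in\gk\}.
$$
It is a closed $K$--stable cone. It contains $\R^n$ because $\gk$ consists of
real skew matrices.

\begin{lemma}\label{short}
Every orbit closure $\cl\KC\xi$ meets $M$.
\end{lemma}

\noindent{\bf Proof.} Let $\eta$ be a shortest vector in this closed
$\KC$--stable set. For $X\in\gk$ the matrix $iX$ is hermitian, and
$0=\frac{d}{ds}\big|_{s=0}|e^{isX}\eta|^2=2i\langle X\eta,\eta\rangle$.
\hfill$\square$

\section{General Spherical Functions}\label{sec4}

The following lemma takes the place of invariant theory.

\begin{lemma}\label{key}
If $\xi,\eta\in M$ and $\pi(\xi)=\pi(\eta)$, then $K\xi=K\eta$.
\end{lemma}

\noindent{\bf Proof.} We may assume $|\eta|\leq|\xi|$. Put
$h(z)=\langle z-\xi,\xi\rangle$. For $|z|\leq|\xi|$ we have
\begin{equation}\label{reh}
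\re h(z)=\tfrac12\bigl(|z|^2-|\xi|^2-|z-\xi|^2\bigr)\leq-\tfrac12|z-\xi|^2 .
\end{equation}
Take $x=-it\bar\xi$ in (\ref{same}), with $t>0$, and multiply by
$e^{-t|\xi|^2}$. This gives two expressions for one function,
$$
I(t):=\int_Ke^{th(k\xi)}\,dk=\int_Ke^{th(k\eta)}\,dk .
$$
By (\ref{reh}) the second expression shows that $|I(t)|\leq e^{-t\delta^2/2}$,
where $\delta$ is the distance from $\xi$ to $K\eta$. We show from the first
that $I(t)$ decays no faster than a power of $t$. That forces $\delta=0$ and
proves the lemma.

Let $\gm$ be a linear complement to $\{X\in\gk\mid X\xi=0\}$ in $\gk$, and let
$d=\dim\gm$. The quadratic form $|X\xi|^2$ is positive definite on $\gm$. Since
$\xi\in M$ and $X$ is skew hermitian,
$$
h(e^X\xi)=\langle X\xi,\xi\rangle+\tfrac12\langle X^2\xi,\xi\rangle+O(|X|^3)
=-\tfrac12|X\xi|^2+O(|X|^3).
$$
Choose a ball $B$ about $0$ in $\gm$ so small that $X\mapsto e^X\xi$ is a chart
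of the orbit $K\xi$ on $B$, that the image of $dk$ has a bounded continuous
positive density $\rho$ in this chart, and that
$\re h(e^X\xi)\leq-\frac14|X\xi|^2$ on $B$. By (\ref{reh}), the part of the
orbit outside the chart contributes $O(e^{-ct})$ to $I(t)$ for some $c>0$.
Inside the chart substitute $X=Y/\sqrt t$. The integrand is then dominated by a
constant times $e^{-|Y\xi|^2/4}$, so
$$
\lim_{t\to\infty}t^{d/2}I(t)=\rho(0)\int_\gm e^{-|Y\xi|^2/2}\,dY>0 .
$$
(If $d=0$, the orbit is finite and the limit is the mass of the point $\xi$.)
\hfill$\square$

\begin{theorem}\label{equal}
For $\xi,\xi'\in\C^n$ these four statements are equivalent.

{\rm 1.} $\varphi_\xi^K=\varphi_{\xi'}^K$ on $\R^n$.

{\rm 2.} $\cl\KC\xi\cap\cl\KC\xi'\ne\emptyset$.

{\rm 3.} $p(\xi)=p(\xi')$ for every $\KC$--invariant polynomial $p$.

{\rm 4.} $\pi(\xi)=\pi(\xi')$.
\end{theorem}

\noindent{\bf Proof.} Statements 3 and 4 are the same by definition. They follow
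from 1 by (\ref{chi}) and imply 1 by (\ref{same}). They follow from 2 because
invariants are constant on orbit closures. Now assume 4. Lemma \ref{short} gives
$\eta\in M\cap\cl\KC\xi$ and $\eta'\in M\cap\cl\KC\xi'$, and these have
$\pi(\eta)=\pi(\eta')$. By Lemma \ref{key},
$\eta'\in K\eta\subset\cl\KC\xi$. This is 2. \hfill$\square$

\begin{remark}{\rm
The passage to $M$ is what prevents cancellation in $I(t)$. For $K=SO(2)$ and
$\xi=(1,i)\notin M$ one has $\varphi_\xi^K=1$ and $I(t)=e^{-2t}$. Here the orbit
closure contains $0$, which is the right representative.}
\end{remark}

Next we show that the $\varphi_\xi^K$ exhaust $S(G,K)$.

\begin{theorem}\label{exhaust}
Every spherical function $\varphi$ has the form $\varphi_\xi^K$ with
$\xi\in\C^n$. One may take for $\xi$ any common zero of the ideal
$\mathcal{J}=\{q\in\cP\mid D_q\varphi=0\}$.
\end{theorem}

\noindent{\bf Proof.} Since $\varphi\ne0$ we have $1\notin\mathcal{J}$, so
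$\mathcal{J}$ has a common zero $\xi$. For $p\in\cP^K$ the polynomial
$p-\chi_\varphi(p)$ lies in $\mathcal{J}$, so $\chi_\varphi(p)=p(\xi)$. Now
(\ref{chi}) and Lemma \ref{eigen} give $\varphi=\varphi_\xi^K$. \hfill$\square$
\medskip

It remains to compare the topologies. The rescaling step below is the usual one
in Kempf--Ness theory; compare \cite{Sc}.

\begin{theorem}\label{homeo}
The maps
$$
M/K\longrightarrow S(G,K)\longrightarrow\C^n//\KC,\qquad
K\xi\mapsto\varphi_\xi^K\mapsto\pi(\xi),
$$
are homeomorphisms.
\end{theorem}

\noindent{\bf Proof.} The second map is well defined and bijective by Theorems
\ref{equal} and \ref{exhaust}, and the composition is bijective by Lemmas
\ref{short} and \ref{key}. The first map is continuous by (\ref{phi}), and the
second by (\ref{chi}) and Lemma \ref{eigen}. So we need only show that the
inverse of the composition is continuous, and we may use sequences.

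Let $\xi_j,\xi\in M$ with $p(\xi_j)\to p(\xi)$ for all $p\in\cP^K$. Suppose that
$|\xi_j|\to\infty$ along a subsequence. We may assume that
$\xi_j/|\xi_j|\to\omega\in M$ along it, with $|\omega|=1$. Every homogeneous
invariant $p$ of degree $m>0$ then has
$p(\omega)=\lim|\xi_j|^{-m}p(\xi_j)=0$. Thus $\pi(\omega)=\pi(0)$, contrary to
Lemma \ref{key}. Hence $\{\xi_j\}$ is bounded. Each of its cluster points lies
in $M\cap\pi^{-1}(\pi(\xi))$, which is $K\xi$ by Lemma \ref{key}. Therefore
$K\xi_j\to K\xi$ in $M/K$. \hfill$\square$

\begin{remark}{\rm
The other natural choices of topology give the same result. The first map is
continuous even for locally uniform convergence on $S(G,K)$, so that topology
equals the weak one. Also $\pi$ is continuous and $\pi|_M$ is a quotient map, so
$\C^n//\KC$ carries the quotient topology from $\C^n$.}
\end{remark}

\section{Positive Definite Spherical Functions}\label{sec5}

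Let $P(G,K)\subset S(G,K)$ be the subspace of functions that are positive
definite on $G$. By $K$--invariance, this means that
$\sum_{j,l}\varphi(x_j-x_l)c_j\bar c_l\geq0$ for all finite families
$x_j\in\R^n$, $c_j\in\C$. Such functions satisfy $|\varphi|\leq1$, so the
topology of $P(G,K)$ is unchanged if one allows all $f\in L^1(\R^n)^K$ in
(\ref{def}). Write $\R^n//K$ for $\pi(\R^n)\subset\C^n//\KC$.

\begin{theorem}\label{posdef}
A spherical function is positive definite if and only if it equals
$\varphi_\xi^K$ for some $\xi\in\R^n$. The maps
$K\xi\mapsto\varphi_\xi^K\mapsto\pi(\xi)$ are homeomorphisms
$\R^n/K\to P(G,K)\to\R^n//K$. In particular, real vectors give the same
spherical function exactly when they lie in the same $K$--orbit.
\end{theorem}

\noindent{\bf Proof.} For real $\xi$,
$$
\sum_{j,l}\varphi_\xi^K(x_j-x_l)c_j\bar c_l
=\int_K\Bigl|\sum_jc_je^{ib(x_j,k\xi)}\Bigr|^2dk\geq0 .
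$$
For the converse we use a standard support argument. A positive definite
spherical function $\varphi$ is bounded, so its Fourier transform is a nonzero
tempered distribution $T$. If $D_q\varphi=0$ then $qT=0$, so $q$ vanishes on the
support of $T$. Any point $\xi\in\R^n$ of that support is thus a common zero of
$\mathcal{J}$, and $\varphi=\varphi_\xi^K$ by Theorem \ref{exhaust}. The
remaining assertions are the restriction of Theorem \ref{homeo} to the closed
$K$--stable subset $\R^n$ of $M$. \hfill$\square$

\section{The Transitive Case}\label{sec6}

When $K$ is transitive on the unit sphere, the invariants can be read off on
$\R^n$. Neither the list of such groups nor their complex orbits is needed.

\begin{theorem}\label{trans}
Let $K$ be transitive on the unit sphere of $\R^n$. Then
$\pi(\xi)\mapsto b(\xi,\xi)$ is an isomorphism of $\C^n//\KC$ onto $\C$. It
identifies $S(G,K)$ with $\C$ and $P(G,K)$ with $[0,\infty)$, and the parameter
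of a spherical function is its eigenvalue for $-\sum\partial_j^2$. If $n>1$,
$\lambda^2=b(\xi,\xi)$ and $r=|x|$, then
$$
\varphi_\xi^K(x)
=\frac{\Gamma(\frac n2)}{\sqrt\pi\,\Gamma(\frac{n-1}2)}
\int_0^\pi\cos(\lambda r\cos\theta)\sin^{n-2}\theta\,d\theta
=\Gamma(\tfrac n2)\Bigl(\frac2{\lambda r}\Bigr)^{\frac{n-2}2}
J_{\frac{n-2}2}(\lambda r),
$$
the last expression being read as an entire function of $\lambda r$. In
particular $\varphi_\xi^K$ does not depend on the choice of transitive group $K$.
\end{theorem}

\noindent{\bf Proof.} A homogeneous invariant of degree $m$ equals $c|x|^m$ on
$\R^n$, and replacing $x$ by $-x$ shows that $c=0$ if $m$ is odd. So $\cP^K$ is
the polynomial algebra on the one generator $b(\xi,\xi)$. That generator maps
$\C^n$ onto $\C$ and $\R^n$ onto $[0,\infty)$. The assertions about parameters
now follow from (\ref{chi}) and Theorems \ref{homeo} and \ref{posdef}.

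By (\ref{same}) we may take $\xi=\lambda e$ with $e$ a real unit vector. The map
$k\mapsto ke$ carries $dk$ to the only $K$--invariant probability measure on the
sphere, which is normalized surface measure. Writing (\ref{phi}) in polar
coordinates about $x$ gives the first formula. The second is Poisson's integral
for the Bessel function \cite[\S 3.3]{Wa}. \hfill$\square$

\begin{thebibliography}{MFK}

\bibitem[BL]{BL} C. B\"ohm and R. A. Lafuente, Real geometric invariant theory,
arXiv:1701.00643.

\bibitem[Ch]{Ch} W. Chojnacki, On some functional equation generalizing Cauchy's
and d'Alembert's functional equations, Colloq. Math. {\bf 55} (1988), 169--178.

\bibitem[FR]{FR} F. Ferrari Ruffino, The topology of the spectrum for Gelfand
pairs on Lie groups, arXiv:0706.0708.

\bibitem[FW]{FW} C. Franks and M. Walter, Minimal length in an orbit closure as
a semiclassical limit, arXiv:2004.14872.

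\bibitem[He]{He} S. Helgason, {\em Groups and Geometric Analysis}, Academic
Press, 1984.

\bibitem[KN]{KN} G. Kempf and L. Ness, The length of vectors in representation
spaces, in {\em Algebraic Geometry (Copenhagen, 1978)}, Lecture Notes in Math.
{\bf 732}, Springer, 1979, 233--243.

\bibitem[MFK]{MFK} D. Mumford, J. Fogarty and F. Kirwan, {\em Geometric
Invariant Theory}, third edition, Springer, 1994.

\bibitem[Ne]{Ne} A. Neeman, The topology of quotient varieties, Ann. of Math.
{\bf 122} (1985), 419--459.

\bibitem[RV]{RV} M. R\"osler and M. Voit, Dunkl theory, convolution algebras,
and related Markov processes, arXiv:2609.26394.

\bibitem[Sc]{Sc} G. W. Schwarz, The topology of algebraic quotients, in
{\em Topological Methods in Algebraic Transformation Groups}, Progr. Math.
{\bf 80}, Birkh\"auser, 1989, 135--151.

\bibitem[Sh]{Sh} H. Shin'ya, Spherical matrix functions and Banach
representability for locally compact motion groups, Japan. J. Math. {\bf 28}
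(2002), 163--201.

\bibitem[Wa]{Wa} G. N. Watson, {\em A Treatise on the Theory of Bessel
Functions}, second edition, Cambridge University Press, 1944.

\bibitem[Wo]{Wo} J. A. Wolf, Spherical functions on Euclidean space, J. Funct.
Anal. {\bf 239} (2006), 127--136; arXiv:math/0509459.

\bibitem[Zh]{Zh} S. Zhang, Geometric reductivity at Archimedean places,
Internat. Math. Res. Notices (1994), no.~10, 425--433.

\end{thebibliography}

\end{document}
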